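\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbf R}\def\E{\mathbf E}
\def\EE{\mathcal E}\def\FF{\mathcal F}
\def\cA{\mathcal A}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\cP{\mathcal P}\def\cC{\mathcal C}\def\cT{\mathcal T}
\def\sech{\operatorname{sech}}\def\eps{\varepsilon}

\title{On the pathwise construction of Brownian motion\\ conditioned to hit the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fitzsimmons and Li constructed three-dimensional Brownian motion conditioned to hit the origin from a regular Dirichlet form, and showed that it is not a semi-martingale. We prove that it is nevertheless the pathwise unique strong solution of a stochastic differential equation with a principal value drift. The same holds in every dimension $d\ge3$, from every starting point, for the drift $-cx/|x|^2$ with any $c<d/2$. This range is optimal. In particular the classical equation with this drift, started at the origin, has a unique strong solution whenever it has a weak one. Strong solvability from the origin was previously known for small $|c|$. The proof rests on an explicit Lyapunov function for two solutions driven by the same noise.
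\end{abstract}

\section{Introduction}

This paper grew out of the work of Fitzsimmons and Li \cite{FL} on a diffusion that arises in the homopolymer model of Cranston, Koralov, Molchanov and Vainberg \cite{CKMV}. Let $\psi_\gamma(x)$ be a multiple of $e^{-\gamma|x|}/|x|$ on $\R^3$. The main theorem of \cite{FL} says that the energy form with weight $\psi_\gamma^2$ is a regular Dirichlet form with core $C_c^\infty(\R^3)$. The associated diffusion $X$ hits the origin, and in Fukushima's decomposition $X=X_0+B+N$ the zero energy part $N$ has unbounded variation.

That theorem determines the law of $X$. It does not say whether $B$ determines the path. The angular part of $X$ spins infinitely often at the start of each excursion from $0$, and it is conceivable that this brings in randomness which $B$ does not contain. We show that it does not.

Fix $d\ge3$ and $c\in\R$, and write $\R^d_0=\R^d\setminus\{0\}$. Let $b$ be a bounded vector field on $\R^d_0$ with
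\begin{equation}\label{b}
|b(x)-b(x')|\le C|x-x'|\Big(1+\frac1{|x|+|x'|}\Big).
\end{equation}
Put
\[
\beta(x)=-c\frac{x}{|x|^2}+b(x),\qquad \beta(0)=0,\qquad \delta=d-2c .
\]
When $b=0$ the radial motion is a Bessel process of dimension $\delta$. The process of \cite{FL} corresponds to $d=3$, $c=1$ and $b(x)=-\gamma x/|x|$, so that $\delta=1$. We use a weak notion of solution, which prescribes the dynamics only away from $0$.

\begin{definition}\label{def}
Let $B$ be a $d$-dimensional Brownian motion with respect to a filtration satisfying the usual conditions. A continuous adapted process $X$ is a \emph{solution} if, almost surely,
\begin{description}
\item[(S.1)] $\int_0^\infty 1_{\{X_t=0\}}\,dt=0$;
\item[(S.2)] $X_{t_2}-X_{t_1}=B_{t_2}-B_{t_1}+\int_{t_1}^{t_2}\beta(X_t)\,dt$ whenever $X$ has no zero in $[t_1,t_2]$.
\end{description}
\end{definition}

Every solution of the classical equation $dX=dB+\beta(X)\,dt$ is a solution in this sense, since (S.1) then follows from the occupation times formula.

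\begin{theorem}\label{main}
Let $d\ge3$ and $c<d/2$.
\begin{enumerate}
\item[(i)] For every $x\in\R^d$ and every Brownian motion $B$ there is a solution $X$ with $X_0=x$ that is adapted to the augmented filtration of $B$. Two solutions with the same $B$ and the same starting point are indistinguishable.
\item[(ii)] The solutions $X^j$ of $X^j_t=x+B_t+\int_0^t\beta(X^j_s)1_{\{|X^j_s|\ge1/j\}}\,ds$ converge to $X$. Moreover
\begin{equation}\label{pv}
X_t=x+B_t+\lim_{\eta\downarrow0}\int_0^t\beta(X_s)1_{\{|X_s|>\eta\}}\,ds .
\end{equation}
Both limits hold in probability, locally uniformly in time.
\item[(iii)] If $\delta>1$, then $\int_0^t|\beta(X_s)|\,ds<\infty$ for all $t$. If $\delta\le1$ and $x=0$, then $X$ is not a semi-martingale.
\item[(iv)] Suppose $b=\nabla V$, and let $\mu(dx)=|x|^{-2c}e^{2V(x)}dx$. Then
\[
\FF=\{u\in H^1_{\rm loc}(\R^d_0):u,\nabla u\in L^2(\mu)\},\qquad
\EE(u,v)=\frac12\int\nabla u\cdot\nabla v\,d\mu
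\]
is a regular Dirichlet form on $L^2(\R^d,\mu)$ with core $C_c^\infty(\R^d)$. For quasi-every starting point its diffusion is the solution in (i), with $B$ the martingale part of Fukushima's decomposition.
\end{enumerate}
If $c\ge d/2$, there is no solution starting from $0$.
\end{theorem}

\begin{corollary}\label{cor}
(a) The diffusion of \cite{FL} generates the same augmented filtration as its martingale part $B$. The semi-martingale approximations in \cite[Section 4]{FL}, driven by $B$, converge to it in probability along the whole sequence.

(b) The classical equation $dX=dB-cX|X|^{-2}dt$, $X_0=0$, has a pathwise unique strong solution if $c<(d-1)/2$. Otherwise it has no weak solution.
\end{corollary}

The new assertion is (i). The drift $-cx/|x|^2$ is the standard example of a critical singularity, and its role as an obstruction to weak existence is well known \cite{BFGM,FJ}. The strong existence theorems that cover it are due to Krylov \cite{Kr}, Kinzebulatov and Madou \cite{KM}, Boutiah and Kinzebulatov \cite{BK}, and Luo and Zhao \cite{LZ}. They allow far more general drifts, but they need a sufficiently small Morrey norm or form bound, hence small $|c|$. Luo and Zhao also show that a large critical drift may have a weak solution, unique in law, and no strong solution.

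For large $c$, the results we know concern the law of the process. Erickson \cite{Er} studied extensions of skew products through the origin. Fournier and Jourdain \cite{FJ} proved uniqueness in law for the planar equation. Tardy \cite{Ta} proved uniqueness in law for principal value solutions of the Keller--Segel system, excluding collisions of dimension $\delta=1$. Mian \cite{Mi} obtained the equation on excursion intervals for a finite-horizon version of the process of \cite{FL}. For $|c|<d/2$ the core property in (iv) also follows from the theory of $A_2$ weights \cite{Ki}.

Our Lyapunov function is a corrected power of the distance between the images of two solutions under a map $x\mapsto|x|^{\omega-1}x$. Changes of variable of this kind go back to Zvonkin \cite{Zv}, and one is used in \cite{FJ}. Powers of adapted distances were used for pathwise uniqueness by Swart \cite{Sw} and DeBlassie \cite{DB}. Condition (S.1) plays the same role as in Bass, Burdzy and Chen \cite{BBC}. Our estimates use $d\ge3$, and we do not settle the planar case.

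\subsection*{Notation}
We write $\cA=\frac12\Delta+\beta\cdot\nabla$ on $\R^d_0$. The function $\chi:[0,\infty)\to[0,1]$ is smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$, and $\pi_\eta(x)=\chi(|x|/\eta)x$. For a pair $(x,x')$ we put $r=|x|$, $r'=|x'|$ and $\varrho=(r^2+r'^2)^{1/2}$. On functions of $(x,x')$ the symbol $\nabla$ means $\nabla_x+\nabla_{x'}$, and
\[
\cL=\tfrac12\nabla\cdot\nabla+\beta(x)\cdot\nabla_x+\beta(x')\cdot\nabla_{x'} .
\]
The operators with $b=0$ are $\cA_0$ and $\cL_0$. The positive constants $C$ and $c_0$ may change from line to line. For Dirichlet forms we follow \cite{FOT}.

\section{The Dirichlet forms induced by power weights}

We begin with the core property, and then collect the facts about single solutions that are needed later.

\begin{proof}[Proof of Theorem \ref{main}(iv), given (i)]
The measure $\mu$ is Radon because $\delta>0$. Its density is locally bounded above and below on $\R^d_0$, so $(\EE,\FF)$ is a Dirichlet form. Bounded functions with bounded support are dense in $\FF$. Let $u$ be one, let $\bar u_\eta$ be its mean over the annulus $\{\eta/2<|x|<\eta\}$, and set
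\[
u_\eta=\bar u_\eta+\chi(|x|/\eta)(u-\bar u_\eta).
\]
On the annulus the density of $\mu$ is comparable to a constant. Poincar\'e's inequality therefore gives $\EE(u-u_\eta,u-u_\eta)\le C\int_{|x|<\eta}|\nabla u|^2d\mu\to0$. Clearly $u_\eta\to u$ in $L^2(\mu)$. As $u_\eta$ is constant near $0$, its mollifications converge to it in $\FF$.

The diffusion is conservative, since the $\mu$-measure of balls grows at most exponentially \cite[\S5.7]{FOT}. The martingale part of the coordinate functions is a Brownian motion $B$ \cite[\S5.5]{FOT}. Each $u\in C_c^\infty(\R^d_0)$ lies in the domain of the generator, so the zero energy part of $u(X)$ is $\int\cA u(X_t)\,dt$. Taking $u$ equal to a coordinate function on compact subsets of $\R^d_0$ gives (S.2). Finally (S.1) holds for quasi-every starting point because $\mu(\{0\})=0$.
\end{proof}

\begin{lemma}\label{ito}
Let $X,X'$ be solutions with the same $B$. Suppose $H\in C^2(\R^{2d})$ does not depend on $x$ when $|x|<\eta$, nor on $x'$ when $|x'|<\eta$. Then
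\[
dH(X,X')=\nabla H(X,X')\cdot dB+\cL H(X,X')\,dt .
\]
\end{lemma}
\begin{proof}
The successive hitting times of $\{|X|\ge\eta/2\}$ and $\{|X|\le\eta/4\}$ do not accumulate. Between them, either $\pi_\eta(X)=0$ or (S.2) applies. So $\pi_\eta(X)$ is a semi-martingale obeying It\^o's formula, and the same is true of $\pi_\eta(X')$. It remains to note that $H(x,x')=H(\pi_\eta x,\pi_\eta x')$.
\end{proof}

\begin{lemma}\label{occ}
Let $X$ be a solution and $\tau_L=\inf\{t:|X_t|\ge L\}$.
\begin{enumerate}
\item[(a)] If $0<\delta'\le\delta$ and $\delta'<2$, then $\E\int_0^{\tau_L}1_{\{|X_t|<\eta\}}dt\le C_L\eta^{\delta'}$. The same holds for $X^j$, uniformly in $j$.
\item[(b)] If $\delta\ge2$, then almost surely $X_t\ne0$ for all $t>0$.
\item[(c)] If $\delta\le0$, then $X$ cannot start from $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=\sup|b|$.

(a) Take a continuous $\zeta$ with $0\le\zeta\le1$ and compact support in $(0,\eta)$. Define $U$ by $U(0)=0$ and
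\[
U'(r)=2r^{1-\delta'}e^{2Mr}\int_0^r\zeta(a)a^{\delta'-1}e^{-2Ma}\,da .
\]
Then $U$ vanishes near $0$, $U'\ge0$, and $U''+((\delta'-1)/r-2M)U'=2\zeta$. Hence $\cA U(|x|)\ge\zeta(|x|)$, and this remains true with the truncated drift. Also $U\le C_L\eta^{\delta'}$ on $[0,L]$. Apply Lemma \ref{ito}, let $\zeta\uparrow1_{(0,\eta)}$, and use (S.1).

(b) The function $U(r)=\int_r^La^{1-\delta}e^{2Ma}da$ satisfies $\cA U(|x|)\le0$ and $U(0+)=\infty$. So $X$ never returns to $0$. By (S.1) it leaves $0$ at once.

(c) Use the function in (a) with $\eta=1$, $\delta'=\delta$, and $-M$ in place of $M$. Now $\cA U\le\zeta\le1$, so $\E U(|X_{t\wedge\tau_1}|)\le t$ if $X_0=0$. As $\zeta\uparrow1_{(0,1)}$ we have $U(r)\uparrow\infty$ for every $r>0$. Thus $X\equiv0$, which contradicts (S.1).
\end{proof}

By Veretennikov's theorem \cite{Ve}, an equation with additive Brownian noise and bounded measurable drift has a unique strong solution. So each $X^j$ is well defined and adapted to $B$.

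\begin{lemma}\label{tight}
Let $\delta>0$. The triples $(X^i,X^j,B)$ are tight. Every limit in law as $i,j\to\infty$ consists of two solutions from $x$ with the same Brownian motion.
\end{lemma}
\begin{proof}
Fix $a>0$, and split $[t_1,t_2]$ at the first and last visits of $X^j$ to $\{|x|\le a\}$. This gives
\[
|X^j_{t_2}-X^j_{t_1}|\le2a+2\operatorname*{osc}_{[t_1,t_2]}B+(|c|/a+M)(t_2-t_1),
\]
and tightness follows. In the limit, $B$ is a Brownian motion for the filtration of the triple. The truncated drifts converge to $\beta$ locally uniformly on $\R^d_0$, which gives (S.2). Lemma \ref{occ}(a) and Fatou's lemma give (S.1).
\end{proof}

\section{Behavior of two solutions near $0$}

The aim of this section is the following result. Let $O=\{(x,x'):rr'\ne0\}$.

\begin{proposition}\label{lyap}
Let $\delta>0$. There are $\kappa>\max(2-\delta,0)$, $\varrho_0\in(0,1]$ and a continuous function $H$ on $O$ with these properties. It is homogeneous of degree $\kappa$, and $H\le C\varrho^\kappa$. It vanishes on the diagonal. Off the diagonal it is positive and smooth, and
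\[
\cL H\le0\qquad\text{for }\varrho\le\varrho_0 .
\]
If $\delta<2$, then $H$ extends to a continuous symmetric function on $\R^{2d}$, positive off the diagonal, with $|\nabla H|\le C\varrho^{\kappa-1}$. Moreover $H(\cdot,0)$ is smooth on $\R^d_0$, and for some $\omega'\in(2-\delta,2]$ with $\omega'>1$,
\begin{equation}\label{edge}
\big|\nabla_x^i\nabla_{x'}^j\big(H(x,x')-H(x,0)\big)\big|\le Cr'^{\,\omega'-j}\qquad(i+j\le2,\ r=1,\ 0<r'\le\tfrac12).
\end{equation}
\end{proposition}

We first reduce $\cL_0$ to two variables. Put
\[
n=d-1,\qquad \xi=\log\frac r{r'},\qquad q=\frac{x\cdot x'}{rr'},\qquad D=\cosh\xi-q=\frac{|x-x'|^2}{2rr'},
\]
and for real $k$ let
\[
\cM_k=\partial_\xi^2+(1-q^2)\partial_q^2-nq\,\partial_q-k^2+(n-1+2k)\frac{1-q^2}{D}\,\partial_q .
\]

\begin{lemma}\label{red}
Let $g=g(\xi,q)$ be smooth and $k=1-\delta/2$. Then
\begin{gather*}
rr'\cL_0g=D\cM_0g+(2-\delta)\sinh\xi\,g_\xi,\qquad
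\cL_0\big((rr')^kg\big)=(rr')^{k-1}D\cM_kg,\\
|\nabla g|^2=\frac{2D}{rr'}\,\|dg\|^2,\qquad |\nabla_{x'}g|=\frac{\|dg\|}{r'},\qquad\text{where }\|dg\|^2=g_\xi^2+(1-q^2)g_q^2 .
\end{gather*}
\end{lemma}
\begin{proof}
Let $\theta=x/r$, $\theta'=x'/r'$ and $l=\log(rr')$. We have $\nabla\log r=\theta/r$ and $\cL_0\log r=-k/r^2$. Also $\nabla q=(\theta'-q\theta)/r+(\theta-q\theta')/r'$ and
\[
\cL_0q=-\tfrac n2\,q(r^{-2}+r'^{-2})+(n-1+q^2)/(rr').
\]
After multiplication by $rr'$, the quantities we need are as follows:
\begin{align*}
\cL_0\xi&:\ 2k\sinh\xi,&\cL_0q&:\ -nqD+(n-1)(1-q^2),&\cL_0l&:\ -2k\cosh\xi,\\
|\nabla\xi|^2&:\ 2D,&|\nabla q|^2&:\ 2(1-q^2)D,&|\nabla l|^2&:\ 2(\cosh\xi+q),\\
\nabla\xi\cdot\nabla q&:\ 0,&\nabla l\cdot\nabla q&:\ 2(1-q^2),&\nabla l\cdot\nabla\xi&:\ -2\sinh\xi .
\end{align*}
The lemma follows by the chain rule.
\end{proof}

For $0<s<1$ we introduce the variables
\[
v=\cosh(\xi/s)-1,\quad w=1-q,\quad G=v+w,\quad y=\frac wG,\quad u=1-y,\quad z=\frac{1+q}2 .
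\]
Here $y,z\in[0,1]$, and $G$ vanishes exactly on the diagonal. Comparing power series gives
\begin{equation}\label{DG}
D\le w+s^2v=(y+s^2u)G\le G .
\end{equation}
The function $G^m$ with $m=ks$ is close to a supersolution of $\cM_k$ for a suitable $s$. We correct it by means of the fixed polynomials
\begin{gather*}
\Phi(y)=-2y+\tfrac{11}2y^2-\tfrac{18}5y^3+y^4,\qquad f(y)=-\tfrac25y(1-y)^3,\qquad h=\Phi-f,\\
\varphi=z\Phi(y)+(1-z)f(y)=f+zh .
\end{gather*}
On $[0,1]$ we have
\begin{equation}\label{elem}
|\varphi|\le1,\qquad u\Phi'\ge-2,\qquad uf'-h/y\ge-2 .
\end{equation}

\begin{lemma}\label{ident}
Let $k\ge0$ and $0<s<1$, and let $e>0$ be a parameter. Put
\begin{gather*}
S=s^2,\quad\nu=nS,\quad m=ks,\quad\eps=me,\quad p=mS,\\
K=(1-m)(1-S),\quad\hat c=(n-1+2k)S,\quad\Delta_0=\nu-1+2m,\\
W=1+\eps\varphi+e\big[zu\Phi'+(1-z)(uf'-h/y)\big],\\
\cP=yu(y+Su)\partial_y^2+\big[u(\tfrac\nu2+Ky)-\tfrac y2\big]\partial_y,\qquad
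\cC=yu\,\partial_y^2+\big[u(1-2m-\tfrac\nu2)-\tfrac y2\big]\partial_y .
\end{gather*}
Then
\[
S\cM_k\big(G^m(1+\eps\varphi)\big)=2meG^{m-1}J,\qquad\text{and for }k=0,\quad S\cM_0(\log G+e\varphi)=\frac{2e}GJ,
\]
where
\begin{align*}
J={}&\frac{\Delta_0}{2e}\,q(1+\eps\varphi)+zyW\,\frac{K-\hat cG/D}{e}+z^2\cP\Phi+(1-z)^2\Big\{\cC f+\frac{\nu h}{2y}\Big\}\\
&+z(1-z)\Big\{\cP f+\cC\Phi+(K-2p)h-\frac{\nu h}{2y}-2Suh'\Big\}.
\end{align*}
\end{lemma}
\begin{proof}
In the variables $(v,w)$ we have $S\cM_k=\cM^*+(K/G-\hat c/D)w(2-w)\partial_w$, with
\[
\cM^*=v(v+2)\partial_v^2+(v+1)\partial_v+Sw(2-w)\partial_w^2+\nu q\,\partial_w-\frac KGw(2-w)\partial_w-m^2 .
\]
Differentiation gives $\cM^*G^m=m\Delta_0qG^{m-1}$. Next, $\cM^*(G^m\varphi)=\varphi\cM^*G^m+G^m\cT\varphi$, where
\[
\cT=\cM^*+m^2+\frac{2m}G\big[v(v+2)\partial_v+Sw(2-w)\partial_w\big].
\]
Use $y_v=-y/G$, $y_w=u/G$, $z_w=-\frac12$, $v=uG$ and $w=yG=2(1-z)$. For any function $h$ of $y$ we obtain
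\begin{align*}
\tfrac12G\,\cT h&=z\cP h+(1-z)\cC h,\\
\tfrac12G\,[\cT(zh)-z\cT h]&=(1-z)\big[z(K-2p)h-2zSuh'-\nu qh/(2y)\big].
\end{align*}
Finally $\partial_w(G^m(1+\eps\varphi))=mG^{m-1}W$ and $w(2-w)=2zyG$. Adding the terms, with $q=z-(1-z)$, gives the first formula. For the second, subtract $S\cM_k1=-m^2$, divide by $m$, and let $k\downarrow0$.
\end{proof}

For $\nu\in[\frac27,1]$ define
\[
\Gamma_\nu=u\Big(\frac{2y}{3+7\nu}+\frac u{15}\Big)^{-1},\qquad N=1-\nu-\Gamma_\nu .
\]
We now treat $S,p,e,\eps$ as independent parameters in the box
\begin{equation}\label{box}
0\le S\le\tfrac\nu2,\qquad0\le p\le\tfrac3{40},\qquad0\le e\le\tfrac4{27},\qquad0\le\eps\le\tfrac1{16}.
\end{equation}
By \eqref{elem}, $W>0$ on this box. With $K=\frac12(1+\nu-\nu e)-S+p$, set
\begin{align*}
P={}&\tfrac\nu2(1+\eps\Phi)+yN(1+\eps\Phi+eu\Phi')+yu(y+Su)\Phi''+\big[u(\tfrac\nu2+Ky)-\tfrac y2\big]\Phi',\\
Q={}&-\tfrac\nu2\eps h+yN(1+\eps f+euf'-eh/y)+yu(y+Su)f''+\big[u(\tfrac\nu2+Ky)-\tfrac y2\big]f'\\
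&+yu\Phi''+\big[u\nu(\tfrac12-e)-\tfrac y2\big]\Phi'+(K-2p)h-\tfrac\nu2h/y-2Suh',\\
R={}&-\tfrac\nu2(1+\eps f)+yuf''+\big[u\nu(\tfrac12-e)-\tfrac y2\big]f'+\tfrac\nu2h/y,
\end{align*}
and $\bar J=z^2P+z(1-z)Q+(1-z)^2R$. This is the expression $J$ when $\Delta_0=\nu e$ and $(K-\hat cG/D)/e$ is replaced by $N$.

\begin{lemma}\label{cert}
There is $c_0>0$ such that $\bar J\le-c_0$ for all $y,z\in[0,1]$, all $\nu\in[\frac27,1]$ and all parameters in \eqref{box}.
\end{lemma}
\begin{proof}
Fix $S/\nu$, $p$, $e$ and $\eps$. Then $\bar J$ is an affine function of $\nu$ minus $zyW\Gamma_\nu$, and $\Gamma_\nu$ is concave in $\nu$. So it suffices to treat $\nu=\frac27$ and $\nu=1$. Put
\[
L=7(1+5y)\quad\text{if }\nu=\tfrac27,\qquad L=1+2y\quad\text{if }\nu=1 .
\]
Then $LN$ equals $130y-100$ and $15y-15$ respectively. Hence $LP,LQ,LR$ are polynomials in $y$ of degree at most $6$, and they are affine in $(S,p,e,\eps)$. At $S=p=e=\eps=0$ their coefficients, from $y^0$ upward, are
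\[
\begin{array}{c|l|l}
&\nu=2/7&\nu=1\\\hline
LP&-1,\ -94,\ 260.2,\ 102.3,\ -1084.7,\ 1317,\ -510&-0.5,\ -10.5,\ 33.6,\ -26.4,\ -38.8,\ 72.8,\ -32\\
LQ&-0.8,\ -16.1,\ 317.75,\ -1058.75,\ 1000.9,\ -36.3,\ -204&-0.4,\ 0.15,\ 4.4,\ -52.5,\ 65.2,\ -6,\ -12.8\\
LR&-3,\ 10.3,\ 42.5,\ -317.6,\ 471.2,\ -204&-1.5,\ 3.15,\ -2.7,\ -13.3,\ 27,\ -12.8
\end{array}
\]
The partial derivatives with respect to the parameters are
\[
\begin{array}{c|c|c|c}
&P&Q&R\\\hline
S&yu(u\Phi''-\Phi')&yu(uf''-f')-h-2uh'&0\\
p&yu\Phi'&yuf'-h&0\\
e&(N-\frac\nu2)yu\Phi'&N(yuf'-h)-\nu u\Phi'-\frac\nu2(yuf'+h)&-\nu uf'\\
\eps&(\frac\nu2+yN)\Phi&yNf-\frac\nu2h&-\frac\nu2f
\end{array}
\]

On an interval $[y_0,y_1]$, put $t=(y-y_0)/(y_1-y_0)$ and expand in the Bernstein basis $\binom6jt^j(1-t)^{6-j}$, $0\le j\le6$. The $j$th coefficient of $\sum a_it^i$ is $\sum_{i\le j}a_i\binom ji/\binom6i$. Each coefficient is affine in the parameters. Its maximum over \eqref{box} is its value at $0$, plus the positive parts of its four slopes times the corresponding side lengths. For instance, for $\nu=\frac27$ on $[0,\frac14]$, the zeroth coefficient of $LQ$ is at most $-0.8+\frac17\cdot22.4+\frac4{27}\cdot4<3$. This rule gives the following upper bounds.
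\[
\begin{array}{c|c|c|rrrrrrr}
\nu&\text{interval}&&j=0&1&2&3&4&5&6\\\hline
&&LP&-1&-3.1&-5.0&-6.4&-7.2&-7.7&-7.5\\
2/7&[0,\frac14]&LQ&3.0&1.8&2.2&2.9&3.4&3.4&2.8\\
&&LR&-2.8&-2.4&-1.8&-1.3&-1.0&-0.9&-1.0\\\hline
&&LP&-7.5&-7.0&-6.2&-5.4&-4.7&-4.2&-3.8\\
2/7&[\frac14,\frac12]&LQ&2.8&2.9&2.6&1.7&0.2&-1.6&-3.4\\
&&LR&-1.0&-1.1&-1.4&-2.0&-2.6&-3.2&-3.8\\\hline
&&LP&-3.8&-2.5&-1.8&-2.2&-2.3&-1.4&-8.1\\
2/7&[\frac12,1]&LQ&-3.4&-6.9&-10.5&-12.0&-8.7&-0.7&2.8\\
&&LR&-3.8&-4.9&-5.7&-5.6&-3.8&-1.1&-0.5\\\hline
&&LP&-0.5&-0.39&-0.5&-0.25&-1.8&-0.76&-1.7\\
1&[0,1]&LQ&1.5&0.46&0.03&-2.0&-4.6&-2.7&-1.9\\
&&LR&-1.4&-0.95&-0.6&-1.1&-1.3&-0.45&-0.15
\end{array}
\]
Every vertical triple $(P_j,Q_j,R_j)$ has $P_j<0$ and $R_j<0$, and either $Q_j\le0$ or $Q_j^2<4P_jR_j$. Thus $z^2P_j+z(1-z)Q_j+(1-z)^2R_j<0$ on $[0,1]$. Since $L\bar J$ is bounded above by a convex combination of these finitely many expressions, the lemma follows.
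\end{proof}

\begin{lemma}\label{super}
(a) Let $0<k<1$. There are $s$ and $e$ with $m<\frac12$ such that $g=G^m(1+\eps\varphi)$ satisfies $\cM_kg\le-c_0g/G$.

(b) There are $s$ and $e$ such that $\ell=\log G+e\varphi$ increases with $|\xi|$ and satisfies $\cM_0\ell\le-c_0/G$.
\end{lemma}
\begin{proof}
(a) Take $e=m(1-s)^2$, and choose $s\in(0,1)$ so that
\begin{equation}\label{choice}
\nu(1-e)=1-2m .
\end{equation}
Such an $s$ exists, because the left side is the smaller at $s=0$ and the larger at $s=1$. Then $\Delta_0=\nu e$, and $K=\frac12(1+\nu-\nu e)-S+p$.

We check that the parameters lie in the range of Lemma \ref{cert}. Since $m<s$, we have $e\le\frac4{27}$ and $\eps\le m^2(1-m)^2\le\frac1{16}$. Since $n\ge2$, we have $S\le\nu/2$. From \eqref{choice} we get $\nu\le1$ and
\[
p\le\frac{m(1-2m)}{2(1-e)}\le\frac1{16}\cdot\frac{27}{23}<\frac3{40}.
\]
Equation \eqref{choice} also gives $1\le\nu+s(2-\nu(1-s)^2)$, and the right side increases in $\nu$ and in $s$. If $\nu<\frac27$, then $s<0.378$, and the right side is below $0.99994$. Hence $\nu\ge\frac27$. It follows that $1-2m\ge\frac27\cdot\frac{23}{27}$, so $m<0.38$.

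Next, $K-\hat c=e-\Delta_0=(1-\nu)e$ and $\hat c=(1-s)(s+\nu)+s\nu e$. By \eqref{DG},
\[
\frac{K-\hat cG/D}e\le1-\nu-\frac{au}{y+Su},\qquad
a:=\frac{\hat c(1-S)}e=\frac{(1+s)(s+\nu)}m+\nu s(1-S).
\]
For fixed $m$ and $\nu$, the last expression increases in $s$. So
\[
a\ge1+m+\nu+\nu/m+\nu m(1-m^2).
\]
This bound decreases in $m\in(0,0.38]$, whence $a\ge1.38+3.95\nu\ge(3+7\nu)/2$. Using $\nu\ge2S$, we also have
\[
\frac aS\ge\frac{(1+s)(1+2s)}{ms}\ge\frac{3+2\sqrt2}{0.38}>15 .
\]
Thus $au/(y+Su)\ge\Gamma_\nu$. As $W>0$, we get $J\le\bar J\le-c_0$. Now apply Lemma \ref{ident}.

(b) Take $k=0$ and $S=(1+e)/n$ with $e$ small. Then $\Delta_0=e$ and $K-\hat c=-e$. By \eqref{DG},
\[
(K-\hat cG/D)/e\le-\hat c(1-S)u/e\le-15u\le-\Gamma_1
\]
for small $e$. Substitute this bound in $J$ and let $e\downarrow0$. The result converges, uniformly in $(y,z)$, to $\bar J$ at $\nu=1$, $S=1/n$, $p=e=\eps=0$. So $J\le-c_0$ for small $e$. Finally $\partial_v\ell=(1-ey\varphi_y)/G>0$.
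\end{proof}

\begin{proof}[Proof of Proposition \ref{lyap}]
We construct a homogeneous function $F$ and a weight $\Lambda$ such that, off the diagonal,
\begin{equation}\label{three}
\cL_0F\le-c_0\Lambda,\qquad F\le C\varrho^2\Lambda,\qquad
|\nabla F|+\frac{|x-x'|}\varrho|\nabla_{x'}F|\le C\varrho\Lambda .
\end{equation}
For the functions in Lemma \ref{super}, the $v$- and $w$-derivatives of $\log g$ and $\ell$ are $O(1/G)$. Hence
\begin{equation}\label{grad}
\|d\log g\|^2\le C(1+1/G),\qquad\|d\ell\|^2\le C(1+1/G).
\end{equation}
We shall also use that $G\le CD$ for $|\xi|\le1$, while $D\ge c_0\cosh\xi$ for $|\xi|\ge1$.

\emph{The case $\delta<2$.} Let $k=1-\delta/2$ and $g_1=g\,(1-\sigma\sech^2\xi)$ with $\sigma>0$. Then
\[
\cM_kg_1=(1-\sigma\sech^2\xi)\cM_kg-\sigma g\sech^2\xi\,\Big[4-6\sech^2\xi-4\frac{g_\xi}g\tanh\xi\Big].
\]
The bracket is bounded. As $|\xi|\to\infty$ it tends to $4(1-k)>0$, uniformly in $q$. So for small $\sigma$,
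\[
\cM_kg_1\le-c_0g_1\big(G^{-1}+\sech^2\xi\big)\le-\frac{c_0g_1}{D\cosh\xi}.
\]
Put $F=(rr')^kg_1$ and $\Lambda=F/\varrho^2$. Since $\varrho^2=2rr'\cosh\xi$, Lemma \ref{red} gives the first inequality in \eqref{three}. The second is trivial.

Let $\omega=1/s$ and $Z=\big|r^{\omega-1}x-r'^{\,\omega-1}x'\big|^2$. Then
\[
(rr')^kG^m=(Z/2)^m,\qquad y=2(rr')^\omega(1-q)/Z,\qquad\sech^2\xi=4r^2r'^2/\varrho^4 ,
\]
and $\varphi$ is a polynomial in $(y,q)$ divisible by $y$. Consequently, for $r'\le r/2$,
\[
F=2^{-m}r^{2k}+r'^{\,\omega}\Psi_1+r'^2\Psi_2 ,
\]
with $\Psi_1,\Psi_2$ smooth functions of $(x,x'/r',r'^{\,\omega},r'^2)$. So $F$ satisfies \eqref{edge} with $\omega'=\min(\omega,2)$. We have $\omega'>1$. Also $\omega'>2k=2-\delta$, because $m<\frac12$ and $k<1$.

This expansion and its symmetric counterpart give the third inequality in \eqref{three} when $r'/r\notin[\frac12,2]$. For $r'/r\in[\frac12,2]$ it follows from Lemma \ref{red}, \eqref{grad} and $G\ge D=|x-x'|^2/(2rr')$.

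\emph{The case $\delta\ge2$.} Put
\[
F=\big(1+\exp(-\sigma\ell)\big)^{-1},\qquad\Lambda=F(1-F)/\min(r,r')^2 .
\]
Since $(2-\delta)\sinh\xi\,\ell_\xi\le0$, Lemma \ref{red} gives
\[
\cL_0F\le\frac{\sigma D}{rr'}F(1-F)\Big[-\frac{c_0}G+\sigma(1-2F)\|d\ell\|^2\Big].
\]
The second term in the bracket is positive only where $\ell<0$, and $G$ is bounded there. By \eqref{grad} it is absorbed by the first when $\sigma$ is small. For large $G$ we have $\|d\ell\|\ge c_0$, and $1-2F\to-1$. So the bracket is at most $-c_0(1+1/G)$.

Now $D(1+1/G)/(rr')$ is comparable to $\min(r,r')^{-2}$. This gives the first inequality in \eqref{three} and, with \eqref{grad}, the third. If also $\sigma\le2s$, then $1-F\ge c_0\exp(-2|\xi|)$, which gives the second.

\emph{Conclusion.} Let $\varrho\le1$ and write
\[
\cL-\cL_0=b(x)\cdot\nabla+(b(x')-b(x))\cdot\nabla_{x'} .
\]
By \eqref{b} and \eqref{three}, $|(\cL-\cL_0)F|\le C\varrho\Lambda$. Furthermore $\cL\varrho^2$ and $\nabla\varrho$ are bounded, so $|\cL\varrho^\lambda|\le C\lambda\varrho^{\lambda-2}$ for $0<\lambda\le1$. Therefore $H=\varrho^\lambda F$ satisfies
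\[
\cL H\le\varrho^\lambda\Lambda\,(-c_0+C\varrho+C\lambda).
\]
Choose $\lambda$ and $\varrho_0$ small. The degree of $H$ is $\kappa=\max(2-\delta,0)+\lambda$. Its other properties are inherited from $F$.
\end{proof}

\section{Strong solutions and Fukushima's decomposition}

\begin{theorem}\label{uniq}
Let $\delta>0$. Two solutions $X,X'$ with the same Brownian motion and the same starting point are indistinguishable.
\end{theorem}
\begin{proof}
The drift is locally Lipschitz on $\R^d_0$. By (S.2) and Gronwall's lemma, if $X_t=X'_t\ne0$, then $X=X'$ in a neighborhood of $t$. So the two solutions agree until they reach $0$.

It suffices to prove that solutions started at $0$ agree until $\tau=\inf\{t:\varrho_t\ge\varrho_0\}$, where $\varrho_t=\varrho(X_t,X'_t)$. Indeed, the two statements can then be applied alternately at stopping times. These times tend to infinity by path continuity.

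The lack of smoothness of $H$ on the diagonal is harmless. To see this, fix $T,\eta>0$. In the compact set $\{t\le T:\varrho_t\ge\eta/2\}$, the times at which $X_t=X'_t$ form an open and closed subset. On the remaining times $|X-X'|$ is therefore bounded below by a positive random constant. Suppose we multiply a function supported in $\{\varrho\ge\eta/2\}$ by $\chi(|x-x'|/\eta'')$ and let $\eta''\downarrow0$. Then It\^o's formula is eventually unchanged, provided all derivatives are taken to be $0$ on the diagonal. We use this convention below.

Suppose $\delta\ge2$. By Lemma \ref{occ}(b), $(X_t,X'_t)\in O$ for $t>0$. For $t_0>0$, on the event $\{\tau>t_0\}$, the process $H(X,X')$ stopped at $\tau$ is a bounded local supermartingale from time $t_0$ on. Since $H\le C\varrho^\kappa$, letting $t_0\downarrow0$ gives $\E H(X_{t\wedge\tau},X'_{t\wedge\tau})=0$.

Suppose $\delta<2$, and let $H_\eta=\chi(\varrho/\eta)H$. By Proposition \ref{lyap},
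\[
\cL H_\eta\le C\eta^{\kappa-2}1_{\{\varrho<\eta\}}\qquad\text{on }O\cap\{\varrho\le\varrho_0\}.
\]
For $\eta'<\eta/4$ put
\[
H_{\eta,\eta'}=H_\eta-\big(1-\chi(r'/\eta')\big)\big(H_\eta-H_\eta(x,0)\big)-\big(1-\chi(r/\eta')\big)\big(H_\eta-H_\eta(0,x')\big).
\]
This function does not depend on $x$ for $r<\eta'/2$, nor on $x'$ for $r'<\eta'/2$. So Lemma \ref{ito} applies to it. It equals $H_\eta$ where $\min(r,r')\ge\eta'$. On the rest of $\{\varrho\le\varrho_0\}$, \eqref{edge} gives $|\cL H_{\eta,\eta'}|\le C_\eta\eta'^{\,\omega'-2}$. By Lemma \ref{occ}(a) with $\delta'=\delta$,
\[
\E H_{\eta,\eta'}(X_{t\wedge\tau},X'_{t\wedge\tau})\le C\eta^{\kappa-2+\delta}+C_\eta\eta'^{\,\omega'-2+\delta}.
\]
Both exponents are positive. Let $\eta'\downarrow0$ and then $\eta\downarrow0$. Again $\E H(X_{t\wedge\tau},X'_{t\wedge\tau})=0$.

In either case $H$ is positive off the diagonal, so $X=X'$ up to time $\tau$.
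\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We follow the argument of Gy\"ongy and Krylov \cite{GK}. By Lemma \ref{tight} and Theorem \ref{uniq}, $X^i-X^j\to0$ in probability as $i,j\to\infty$. So $X^j$ converges in probability to a process $X$ adapted to $B$, and $X$ is a solution by Lemma \ref{tight}. This proves (i) and the first claim of (ii). Part (iv) was proved in Section 2, and the last claim of the theorem is Lemma \ref{occ}(c).

Let $\delta>1$, and use Lemma \ref{occ}(a) with $\delta'>1$. Summing over dyadic annuli gives $\E\int_0^{t\wedge\tau_L}|X_s|^{-1}ds<\infty$. Apply Lemma \ref{ito} to $\pi_\eta(X)$. The error in the drift has expectation $O(\eta^{\delta'-1})$, and the martingale part converges to $B$. Thus $X$ solves the classical equation, and \eqref{pv} holds.

Let $\delta\le1$, and let $\alpha_-<0<\alpha_+$ be the roots of $\alpha(\alpha+\delta-2)=d-1$. Then $\alpha_+>2-\delta\ge1$, and $\cA_0$ annihilates $|x|^{\alpha_\pm-1}x$. Put $a=(1-\alpha_+)/(\alpha_+-\alpha_-)$ and
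\[
Y(x)=\begin{cases}(1+a)|x|^{\alpha_+-1}x,&|x|\le1,\\ x+a|x|^{\alpha_--1}x,&|x|>1,\end{cases}
\qquad Y_\eta(x)=\eta Y(x/\eta).
\]
The map $Y_\eta$ is $C^1$, its derivative is locally Lipschitz on $\R^d_0$, and
\[
\cA_0Y_\eta=-cx|x|^{-2}1_{\{|x|>\eta\}}\quad\text{almost everywhere}.
\]
It\^o's formula holds for $Y_\eta(X)$. Indeed, apply Lemma \ref{ito} to mollifications of $\chi(|x|/\eta')Y_\eta$, noting that $X$ spends no time on spheres. By Lemma \ref{occ}(a), the drift error caused by the cutoff has expectation $O(\eta'^{\,\alpha_+-2+\delta})$, which tends to $0$. As $\eta\downarrow0$, we have $Y_\eta(x)\to x$ uniformly, and the derivative of $Y_\eta$ converges boundedly to the identity on $\R^d_0$. This gives \eqref{pv}.

Finally let $\delta\le1$ and $x=0$. By Girsanov's theorem we may take $b=0$. Lemma \ref{ito}, applied to $|\pi_\eta(X)|^2$ with $\eta\downarrow0$, shows that $|X|$ is a Bessel process of dimension $\delta$. Its occupation density has the form $a^{\delta-1}L_t^a$, with $L_t^a$ continuous in $a$ and $L^0_t>0$ \cite[Chapter XI]{RY}. Hence $\int_0^t|X_s|^{-1}ds=\infty$ for all $t>0$. If $X$ were a semi-martingale, its finite variation part would equal $\int\beta(X_s)\,ds$ on each excursion interval, by (S.2). That would make this integral finite, a contradiction.
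\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) By (i) and (iv), $X$ is adapted to $B$. By \eqref{pv}, $B$ is adapted to $X$. The starting point $0$ is included, since it has positive capacity \cite[Section 3]{FL}. The approximations in \cite{FL} are the processes $X^j$.

(b) Every classical solution is a semi-martingale and a solution in the sense of Definition \ref{def}. The condition $c<(d-1)/2$ means $\delta>1$. The claim follows from (i), (ii), (iii) and the last assertion of Theorem \ref{main}.
\end{proof}

\end{document}
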